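# Approximation of Cost-Bounded Reachability in Priced Probabilistic Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Priced probabilistic timed automata combine clocks, random outcomes, and costs that grow with time. Their basic problem is to maximise the probability of reaching a target within a budget. This problem has been known to be undecidable since 2009. We show that it can be approximated for all automata with non-negative weights, with any number of clocks and prices and no hypothesis on cycles. In exponential time, we compute a number that lies between $1-\varepsilon$ times the optimal probability for the budget $b$ and the optimal probability for the budget $(1+\varepsilon)b$. We use the refined corner-point abstraction that Busatto-Gaston, Monmege and Reynier applied to weighted timed games, and we replace their restriction on cycles by a rounding along a random grid. The method extends to a class with negative weights. Finally, relaxing the budget is necessary: with two prices and a fixed budget, no algorithm distinguishes probability 1 from a probability close to 0.

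## 1 Introduction

A real-time controller works in an uncertain environment, where messages get lost and components fail, and it consumes resources for as long as it runs. Timed automata [1] describe its timing constraints, and probabilistic timed automata [19] add random outcomes to transitions. *Priced probabilistic timed automata* (PPTAs), studied by Berendsen, Jansen and Katoen [4], also attach costs to transitions and cost rates to locations. The central question on this model is *cost-bounded reachability*: with which probability can the controller reach a target without exceeding a given budget?

Berendsen, Chen and Jansen [3] proved that comparing this probability with a threshold is undecidable, already with three clocks and rates in $\{0,1\}$. The semi-algorithm of [4], on which the tool Fortuna [5] builds, approaches the probability from below. It need not terminate, and it does not bound the remaining error. To the best of our knowledge, whether the problem can be approximated has remained open.

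Weighted timed games are also undecidable, but approximation schemas are known for them under restrictions. Busatto-Gaston, Monmege and Reynier [8], extending work of Bouyer, Jaziri and Markey [7], approximate the value of *almost-divergent* games. Their key idea is to play on the corners of regions of granularity $1/N$, and to bound the resulting error independently of the length of the play. Their bound holds in *kernels*, where all cycles have weight exactly 0. The remaining cycles are assumed to have weight far from 0, so that a bounded unfolding disposes of them.

We carry this idea over to PPTAs, and we show that no assumption on cycles is needed when weights are non-negative. Three difficulties have to be overcome.

- Cycles may have arbitrarily small positive weight, and good strategies may iterate them many times (Example 1). Neither kernels nor a bounded unfolding account for such cycles. We write the weight of a play of any length as the integral of one function on $[0,1)$, its *profile*. Rounding the play then amounts to sampling this function.
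- A profile may be concentrated on a tiny set, so any given sample can be far off. However, the outcomes of transitions, unlike the moves of an opponent, do not adapt to the rounding. We can therefore draw both the sample and its size at random (Section 4).
- With negative weights, profiles need not be bounded from below. We restore a lower bound by a semi-unfolding in which end components play the role of kernels (Section 6).

Our schema relaxes the budget by an arbitrarily small factor. We prove in Section 7 that this cannot be avoided as soon as there are two prices.

## 2 Priced probabilistic timed automata

**Clocks, guards and regions.** Let $X$ be a finite set of clocks. For a valuation $\nu\colon X\to\mathbb R_{\ge0}$, we write $\nu+d$ for the valuation after a delay $d$, and $\nu[Y:=0]$ for the valuation after resetting $Y\subseteq X$. A guard $g$ is a conjunction of constraints $x\bowtie c$, with ${\bowtie}\in\{<,\le,=,\ge,>\}$ and $c\in\mathbb N$. The guard $\overline g$ is obtained by making all its constraints non-strict. We let $M$ be the largest constant in use.

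The *regions* of [1] partition the valuations into exponentially many classes, compatibly with guards and resets. A region $r'$ is a *time successor* of $r$ if $\nu+d\in r'$ for some $\nu\in r$ and $d\ge0$. In that case, every $\nu\in r$ admits such a delay $d\le M+1$.

**Automata and strategies.** A PPTA with $k$ prices is a tuple $\mathcal A=\langle L,\ell_0,L_T,X,\Delta,\mathsf{wt}\rangle$. Here $L$ is a finite set of locations, $\ell_0$ is the initial one, and $L_T\subseteq L$ is the set of targets. A transition $\delta\in\Delta$ is a triple $(\ell,g,\mu)$, where $\ell\notin L_T$, $g$ is a guard, and $\mu$ is a rational distribution over *outcomes* $(Y,\ell')\in 2^X\times L$. The weight function is $\mathsf{wt}\colon L\uplus\Delta\to\mathbb N^k$. Numbers are written in binary, and vectors are compared componentwise.

In a configuration $(\ell,\nu)$, the controller chooses a delay $d\ge0$ and a transition $\delta=(\ell,g,\mu)$ such that $\nu+d\models g$. An outcome $(Y,\ell')$ is drawn according to $\mu$, and leads to $(\ell',(\nu+d)[Y:=0])$. This *edge* has weight $d\cdot\mathsf{wt}(\ell)+\mathsf{wt}(\delta)$. A *run* is a finite sequence of consecutive edges, and a *play* is a run that starts in $(\ell_0,\mathbf 0)$. The weight $\mathsf{wt}(\rho)$ of a run $\rho$ is the sum of the weights of its edges, and $\Pr(\rho)$ is the product of the probabilities of its outcomes.

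A *strategy* maps each play to a legal choice $(d,\delta)$, or gives up. A play that conforms to a given strategy is determined by its sequence of outcomes, so there are countably many such plays. Invariants that are guaranteed on entering a location can be moved to its outgoing guards, and a deadline is expressed with one more clock. We therefore include neither.

**Values.** A *payoff* is a map $\varphi\colon L_T\times\mathbb R^k\to[0,1]$ that is non-increasing in its second argument. Its value is
$$\mathsf{Val}(\varphi)=\sup_\sigma\sum_\rho \Pr(\rho)\,\varphi(\mathsf{last}(\rho),\mathsf{wt}(\rho)),$$
where $\rho$ ranges over the plays that conform to the strategy $\sigma$ and whose last location $\mathsf{last}(\rho)$ is a target. For a budget $b\in\mathbb R^k$, we write $\mathsf{Val}(b)$ when $\varphi(\ell,c)$ is 1 if $c\le b$ and 0 otherwise. This is the optimal probability of cost-bounded reachability.

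*Example 1.* One unit of work has to be done in slices. The controller chooses the length $d$ of the next slice, and a fair coin then decides whether the slice costs $2d$ or nothing. (Appendix C realises this as a PPTA.) Take the budget $1.1$. Integer delays allow a single slice, which succeeds with probability $1/2$. With $n$ equal slices, the cost has mean 1 and variance $1/n$, so $\mathsf{Val}(1.1)=1$. Approaching the value thus requires many cycles of small positive weight.

**Region and corner abstractions.** The *region abstraction* $\mathcal R(\mathcal A)$ is a finite Markov decision process (MDP) with states $(\ell,r)$. Its moves are the pairs $(r',\delta)$, where $\delta=(\ell,g,\mu)$ and $r'$ is a time successor of $r$ that satisfies $g$. The outcome $(Y,\ell')$ leads to $(\ell',r'[Y:=0])$. Its strategies and those of $\mathcal A$ produce the same sequences of regions, transitions and outcomes [19].

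For $N\ge1$, we use a variant $\mathcal C_N(\mathcal A)$ of the refined corner-point abstraction of [8], which goes back to [6]. Let $D_N=\frac1N\mathbb N\cap[0,M+1]$. A state is a triple $(\ell,r,v)$, where $r$ is an ordinary region and $v\in D_N^X$ is a *corner*. Let $(v\oplus d)(x)=\min(v(x)+d,M+1)$. A move is a triple $(r',\delta,d)$ such that

- $(r',\delta)$ is a move of $\mathcal R(\mathcal A)$ from $(\ell,r)$, and
- $d\in D_N$ and $v\oplus d\models\overline g$, where $g$ is the guard of $\delta$.

The move has weight $d\cdot\mathsf{wt}(\ell)+\mathsf{wt}(\delta)$, and the outcome $(Y,\ell')$ leads to $(\ell',r'[Y:=0],(v\oplus d)[Y:=0])$. The initial state is $(\ell_0,\{\mathbf 0\},\mathbf 0)$. Plays record their moves and outcomes. Strategies and values are defined as in $\mathcal A$, and values are written $\mathsf{Val}_N$.

Corners may violate strict guards, but this does not give the controller any real advantage. The following lemma is proved in Appendix A, and holds for negative weights too.

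**Lemma 1.** *Let $\kappa>0$. For every strategy of $\mathcal C_N(\mathcal A)$, some strategy of $\mathcal A$ produces the same sequences of transitions and outcomes, with the weight of each edge changed by at most $\kappa$ in each coordinate. Moreover, $\mathsf{Val}_N(\varphi)\le\mathsf{Val}(\varphi')$ for every payoff $\varphi$, where $\varphi'(\ell,c)=\varphi(\ell,c-(\kappa,\dots,\kappa))$.*

## 3 Results

The *approximation problem* takes a PPTA, a budget $b\in\mathbb Q_{>0}^k$ and a rational $\varepsilon\in(0,1)$. It asks for a rational $p$ such that
$$(1-\varepsilon)\,\mathsf{Val}(b)\ \le\ p\ \le\ \mathsf{Val}((1+\varepsilon)b).$$
Its decision version, the *gap problem*, also takes a threshold $q$, and has $1/\varepsilon$ written in unary. It asks to distinguish $\mathsf{Val}(b)\ge q$ from $\mathsf{Val}((1+\varepsilon)b)<q-\varepsilon$.

Without probabilities, meeting several budgets is PSPACE-complete, as shown by Fränzle, Shirmohammadi, Swaminathan and Worrell [10], who also solve a gap problem that mixes costs and rewards. With probabilities and closed guards, integer delays preserve reachability probabilities and *expected* costs [18]. They do not preserve the probability of meeting a budget, and the algorithms of [14], which rely on them, exclude bounds on general cost rates. For weighted timed games, approximation is impossible with arbitrary weights [12]. It is possible under almost-divergence [7, 8], or under a time bound [21]. Our first result needs neither hypothesis.

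**Theorem 1.** *The approximation problem can be solved for all PPTAs, in time $2^{\mathrm{poly}(n,1/\varepsilon)}$ on inputs of size $n$. One may take $p=\mathsf{Val}_N((1+\varepsilon/2)b)$ with $N=2^{\lceil 36k^2/\varepsilon^4\rceil}$. The gap problem is EXPTIME-complete, and hardness holds with two clocks.*

The granularity does not depend on the clocks, the weights, the probabilities or the budget. We derive in Section 5 two situations where the budget need not be relaxed at all.

Next we allow negative weights. A *signed* PPTA has one price, with weights in $\mathbb Z$. As in [8], its clocks are bounded: there is at least one clock, and every guard implies $x\le M$ for all clocks $x$. An *end component* of an MDP is a strongly connected set of states and moves that is closed under the outcomes of these moves. Maximal end components (MECs) are pairwise disjoint and computable [9].

**Definition 1.** *A signed PPTA is* weakly almost-divergent *if every MEC of $\mathcal R(\mathcal A)$ satisfies one of the following conditions.*

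- **(P)** *Every run that follows one of its cycles has weight in $[0,+\infty)$.*
- **(N)** *Every run that follows one of its cycles has weight in $(-\infty,-1]\cup\{0\}$.*

Almost-divergence in the sense of [8] is stronger. It constrains all strongly connected components, and it has $\{0\}\cup[1,+\infty)$ in place of $[0,+\infty)$.

**Theorem 2.** *Given a weakly almost-divergent signed PPTA, $b\in\mathbb Q$ and a rational $\varepsilon\in(0,1)$, we can compute $p$ such that $\mathsf{Val}(b)-\varepsilon\le p\le\mathsf{Val}(b+\varepsilon)$.*

Our last result shows that Theorem 1 fails if the budget is not relaxed.

**Theorem 3.** *Let $\zeta\in(0,1)$ be rational. No algorithm distinguishes $\mathsf{Val}(b)=1$ from $\mathsf{Val}(b)\le\zeta$, given a PPTA with two prices, nine clocks and non-negative weights, and a budget $b$.*

## 4 Rounding along a random grid

The digitisation of Henzinger, Manna and Pnueli [16] rounds all dates of a play to integers, using a single threshold in $[0,1)$. We use many thresholds at once. A *grid* of size $n$ is a tuple $G=(\theta_0,\dots,\theta_{n-1})\in[0,1)^n$. We repeat its points with period 1, and let each of them count for $1/n$ time units:
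$$h_G(t)=\tfrac1n\,\#\{(i,a)\mid 0\le i<n,\ a\in\mathbb N,\ \theta_i+a<t\}\qquad(t\ge0).$$
The map $h_G$ is non-decreasing, with $h_G(0)=0$ and $h_G(t+1)=h_G(t)+1$. Hence, for $0\le t\le t'$ and $c\in\mathbb N$,
$$t'-t\le c\ \Rightarrow\ h_G(t')-h_G(t)\le c,\qquad t'-t\ge c\ \Rightarrow\ h_G(t')-h_G(t)\ge c.\tag{1}$$

Consider a play $\rho$ with $m$ edges, and let $t_0=0$. Suppose that $\rho$ stays in $\ell_j$ from date $t_j$ to date $t_{j+1}$, and then takes $\delta_j$. Its *profile* is the step function on $[0,1)$ defined by
$$f_\rho(\theta)=\sum_{j<m}\Big(\mathsf{wt}(\delta_j)+\mathsf{wt}(\ell_j)\cdot\#\{a\in\mathbb N\mid t_j\le\theta+a<t_{j+1}\}\Big).$$
The cardinality in this formula has integral $t_{j+1}-t_j$, so
$$\int_0^1f_\rho(\theta)\,d\theta=\mathsf{wt}(\rho).\tag{2}$$

**Lemma 2.** *Let $\sigma$ be a strategy of $\mathcal A$, and let $G$ be a grid whose size $n$ divides $N$. Some strategy $\sigma^G$ of $\mathcal C_N(\mathcal A)$ produces the same sequences of transitions and outcomes as $\sigma$. The play $\rho^G$ that corresponds to a play $\rho$ of $\sigma$ satisfies*
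$$\mathsf{wt}(\rho^G)\le\frac1n\sum_{i<n}f_\rho(\theta_i).$$
*If no delay of $\rho$ exceeds $M+1$, then equality holds, even with negative weights.*

*Proof.* From the outcomes seen so far, $\sigma^G$ reconstructs the play of $\sigma$. It gives up when $\sigma$ does. Otherwise, suppose that $\sigma$ waits from $t_j$ to $t_{j+1}$, reaches the region $r'$ and takes $\delta_j$. Then $\sigma^G$ plays $(r',\delta_j,d)$, where
$$d=\min\big(h_G(t_{j+1})-h_G(t_j),\,M+1\big)\in D_N.$$
Let $t_x$ be the date of the last reset of the clock $x$, or 0 if there is none. By induction on $j$, the current corner $v$ satisfies
$$(v\oplus d)(x)=\min\big(h_G(t_{j+1})-h_G(t_x),\,M+1\big).$$
The values $t_{j+1}-t_x$ satisfy the guard $g$ of $\delta_j$, whose constants are at most $M$. By (1), $v\oplus d\models\overline g$, so the move is legal.

If the delays were not truncated at $M+1$, the weight of $\rho^G$ would be $\frac1n\sum_if_\rho(\theta_i)$, by the definitions of $h_G$ and $f_\rho$. Truncation can only decrease it when weights are non-negative. By (1), truncation has no effect when all delays of $\rho$ are at most $M+1$. ∎

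It remains to find grids for which this average is not much larger than the integral (2). For $J\ge1$, the *random grid of depth $J$* is drawn in two stages. First draw $j$ uniformly in $\{1,\dots,J\}$, and let $n=2^j$. Then draw each $\theta_i$ uniformly in $[i/n,(i+1)/n)$, independently. The second stage is classical stratified sampling [13]. The first stage removes the need for any bound on the sampled function.

**Lemma 3.** *Let $f\colon[0,1)\to\mathbb R_{\ge0}$ be integrable, and let $\varepsilon>0$. For the random grid of depth $J$,*
$$\Pr\Big[\frac1n\sum_{i<n}f(\theta_i)>(1+\varepsilon)\int_0^1f\Big]\le\frac{3}{\varepsilon\sqrt J}.$$

*Proof.* If $\int f=0$, all samples are almost surely 0. Otherwise we may assume that $\int f=1$. Let $\eta=\varepsilon\sqrt{2/J}$ and $E_j=\{\theta\mid f(\theta)>\eta2^j\}$, and write $|E_j|$ for the measure of $E_j$.

For a fixed $j$, the expected number of points $\theta_i$ in $E_j$ is $2^j|E_j|$. The powers $2^j$ with $j\ge1$ that are smaller than a number $y\ge 0$ sum to at most $2y$. The probability that some $\theta_i$ falls in $E_j$ is therefore at most
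$$\frac1J\sum_{j=1}^J2^j|E_j|\ \le\ \frac1J\int_0^1\frac{2f}{\eta}\ =\ \frac2{\eta J}.$$

When no point falls in $E_j$, the average equals $Z=\sum_iZ_i$, where $Z_i=\min(f(\theta_i)/n,\eta)$. For a fixed $j$, the variables $Z_i$ are independent, they lie in $[0,\eta]$, and $\mathbb E[Z]\le\int f=1$. Thus
$$\mathrm{Var}(Z)\le\sum_i\mathbb E[Z_i^2]\le\eta\,\mathbb E[Z]\le\eta.$$
By Chebyshev's inequality, $\Pr[Z>1+\varepsilon]\le\eta/\varepsilon^2$. The two bounds sum to $2\sqrt2/(\varepsilon\sqrt J)$. ∎

**Proposition 1.** *Let $N=2^J$ and $\varepsilon>0$. For a payoff $\varphi$, let $\varphi^\varepsilon(\ell,c)=\varphi(\ell,c/(1+\varepsilon))$. Then*
$$\mathsf{Val}_N(\varphi^\varepsilon)\ \ge\ \Big(1-\frac{3k}{\varepsilon\sqrt J}\Big)\mathsf{Val}(\varphi).$$

*Proof.* Fix a strategy $\sigma$ of $\mathcal A$, and let $G$ be the random grid of depth $J$. Its size divides $N$. Consider a play $\rho$ of $\sigma$ that ends in a target $\ell$. Apply Lemma 3 to each of the $k$ coordinates of $f_\rho$. By (2) and Lemma 2, we have $\mathsf{wt}(\rho^G)\le(1+\varepsilon)\mathsf{wt}(\rho)$ with probability at least $1-3k/(\varepsilon\sqrt J)$. In that case, $\varphi^\varepsilon(\ell,\mathsf{wt}(\rho^G))\ge\varphi(\ell,\mathsf{wt}(\rho))$.

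The number $\Pr(\rho^G)=\Pr(\rho)$ does not depend on $G$, so we can sum over $\rho$. On average over $G$, the strategy $\sigma^G$ earns for $\varphi^\varepsilon$ at least $1-3k/(\varepsilon\sqrt J)$ times what $\sigma$ earns for $\varphi$. Each $\sigma^G$ earns at most $\mathsf{Val}_N(\varphi^\varepsilon)$. Taking the supremum over $\sigma$ concludes the proof. ∎

## 5 Approximation of PPTAs

Random grids serve only in the analysis. The algorithm itself is deterministic.

*Proof of Theorem 1.* Let $J=\lceil36k^2/\varepsilon^4\rceil$, $N=2^J$ and $b'=(1+\varepsilon/2)b$. Proposition 1, applied with $\varepsilon/2$, gives $\mathsf{Val}_N(b')\ge(1-\varepsilon)\mathsf{Val}(b)$. Lemma 1, applied with $\kappa=\frac\varepsilon2\min_ib_i$, gives $\mathsf{Val}_N(b')\le\mathsf{Val}((1+\varepsilon)b)$.

To compute $\mathsf{Val}_N(b')$, store the accumulated weight in the states of $\mathcal C_N(\mathcal A)$, and move to a losing sink as soon as it exceeds $b'$ in some coordinate. All weights are multiples of $1/N$, so each pair $(\ell,r)$ gives rise to at most
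$$(N(M+1)+1)^{|X|}\prod_{i=1}^k(Nb'_i+1)$$
states. The resulting MDP has size $2^{\mathrm{poly}(n,1/\varepsilon)}$, and $\mathsf{Val}_N(b')$ is its maximal probability of reaching a target. Linear programming computes this probability in time polynomial in the size of the MDP.

Testing whether $p\ge q-\varepsilon$ solves the gap problem. Hardness is proved in Appendix B. ∎

Value iteration on this finite MDP yields finite-horizon strategies whose success probability is as close to $p$ as desired. The construction in Lemma 1 is effective, and turns them into strategies of $\mathcal A$ for the budget $(1+\varepsilon)b$.

**Corollary 1.**

1. *There is a procedure that takes $\mathcal A$, a budget $b$ and $\zeta>0$ and, when it halts, returns an interval of length less than $\zeta$ containing $\mathsf{Val}(b)$. Among the budgets $\lambda b$ with $\lambda\in\mathbb Q_{>0}$, it halts on all but at most $1/\zeta$.*
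2. *Let $\varphi$ be a $K$-Lipschitz payoff, for the maximum norm, that vanishes as soon as one coordinate reaches $B$ and has computable rational values at rational points. Given $K$ and $B$, we can compute $\mathsf{Val}(\varphi)$ to any precision.*

*Proof.* (1) Let $p(b,\varepsilon)$ be the output of Theorem 1. Then
$$(1-\varepsilon)\mathsf{Val}\Big(\frac b{1+\varepsilon}\Big)\le p\Big(\frac b{1+\varepsilon},\varepsilon\Big)\le\mathsf{Val}(b)\le\frac{p(b,\varepsilon)}{1-\varepsilon}\le\frac{\mathsf{Val}((1+\varepsilon)b)}{1-\varepsilon}.$$
Halve $\varepsilon$ until the second and fourth terms differ by less than $\zeta$. This eventually happens unless the non-decreasing function $\lambda\mapsto\mathsf{Val}(\lambda b)$ has a jump of at least $\zeta$ at $\lambda=1$. This function has at most $1/\zeta$ such jumps.

(2) On non-negative vectors, $\varphi^\varepsilon\le\varphi+KB\varepsilon$. Proposition 1, and Lemma 1 with $\kappa\to0$, give
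$$\mathsf{Val}(\varphi)-\frac{3k}{\varepsilon\sqrt J}-KB\varepsilon\le\mathsf{Val}_N(\varphi)\le\mathsf{Val}(\varphi).$$
We compute $\mathsf{Val}_N(\varphi)$ as above, storing weights up to $B$. ∎

## 6 Semi-unfolding of weakly almost-divergent PPTAs

We now prove Theorem 2. In a signed PPTA, delays are at most $M$, so the weight of an edge is bounded in absolute value by some computable $W$. We first treat automata in which the weight never drops by much. A *$b$-payoff* is a payoff that, at each target, is either a rational constant or the indicator function of $(-\infty,b]$. Given a $b$-payoff $\varphi_b$, we write $\varphi_{b'}$ for the same payoff with $b'$ in place of $b$.

**Lemma 4.** *Consider a signed PPTA and a number $C\ge0$ such that every factor of every play has weight at least $-C$. Given $C$, $\varphi_b$ and $\varepsilon\in(0,1)$, we can compute $p$ such that $(1-\varepsilon)\mathsf{Val}(\varphi_b)\le p\le\mathsf{Val}(\varphi_{b+\varepsilon})$.*

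*Proof.* By Lemma 1 with $\kappa\to0$, factors of plays of every $\mathcal C_N(\mathcal A)$ also have weight at least $-C$. By Lemma 2, $f_\rho(\theta)$ is the weight of the play $\rho^G$ for the grid $G=(\theta)$ of size 1. Hence $f_\rho+C\ge0$.

Let $\varepsilon'=\varepsilon/(2(|b|+C+1))$, $J=\lceil9/(\varepsilon\varepsilon')^2\rceil$ and $N=2^J$. Apply Lemma 3 to $f_\rho+C$ and $\varepsilon'$. If $\mathsf{wt}(\rho)\le b$, then, with probability at least $1-\varepsilon$,
$$\mathsf{wt}(\rho^G)\le\mathsf{wt}(\rho)+\varepsilon'(\mathsf{wt}(\rho)+C)\le b+\varepsilon/2.$$
Constant payoffs are not affected by rounding. Summing over plays as in Proposition 1, we find that $p=\mathsf{Val}_N(\varphi_{b+\varepsilon/2})$ satisfies the lower bound. Lemma 1 gives the upper bound.

To compute $p$, store the accumulated weight in the states. It never falls below $-C$. Once it exceeds $|b|+C+1$, it can never return to $b+\varepsilon/2$ or below, and we replace it by $+\infty$. The resulting MDP is finite. ∎

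Let $S$ be the number of states of $\mathcal R(\mathcal A)$. Any path splits into cycles and fewer than $S$ further edges: go to the last occurrence of the current state, take one edge, and repeat. So a run that stays in a MEC has weight at least $-SW$ under (P), and at most $SW$ under (N).

We use the following fact [8, Lemma 2], which builds on [6]. The weights of the runs that follow a given path of regions form an interval. Its endpoints are the least and greatest weights of the paths above it in the classical corner-point abstraction, which is a finite weighted graph. Whether a MEC satisfies (P) is thus a shortest-path question in a finite graph, and is decidable.

Call a MEC *pumping* if it does not satisfy (P). A pumping MEC satisfies (N). Since the weights along a path form an interval, it has a cycle $\pi$ all of whose runs have weight at most $-1$. For a state $s$ of $\mathcal R(\mathcal A)$, let $p(s)$ be the maximal probability of reaching a target from $s$, regardless of weights. It is rational, computable, and constant on each MEC. The next lemma is a timed counterpart of the treatment of weight-divergent end components in [2].

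**Lemma 5.** *From a configuration whose state $s$ lies in a pumping MEC, and for every $B\in\mathbb R$, the controller can reach a target with weight at most $B$, with probability arbitrarily close to $p(s)$.*

*Proof.* The controller stays in the MEC, moves to the first state of $\pi$, and tries to follow $\pi$. It starts again whenever an outcome leaves $\pi$ or $\pi$ is completed. For any $m$, it almost surely completes $\pi$ a total of $m$ times. The part of the run before the first complete traversal weighs at most $SW$. The parts between complete traversals follow cycles, and weigh at most 0. The weight so far is thus at most $SW-m$.

The controller then plays $H$ steps of an optimal strategy for plain reachability. For $H$ large enough, this succeeds with probability close to $p(s)$, and it adds at most $HW$ to the weight. It suffices to take $m\ge SW+HW-B$. ∎

*Proof of Theorem 2.* We first record the current region in the locations. Each move $(r',\delta)$ becomes a transition, whose guard also requires the constraints $x=c$ or $c<x<c+1$ that hold in $r'$. These constraints identify $r'$ among the time successors of the current region.

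Next, we turn each state $s$ of a pumping MEC into a target with constant payoff $p(s)$. No strategy achieves more than $p(s)$ from $s$. By Lemma 5, this transformation therefore preserves the value for every budget.

In a finite MDP, the maximal expected number $K_0$ of moves taken outside all MECs is finite, and computable by linear programming [9]. Let $K=\lceil2K_0/\varepsilon\rceil$. By Markov's inequality, every strategy takes more than $K$ such moves with probability at most $\varepsilon/2$. The *semi-unfolding* counts these moves in its locations and forbids more than $K$ of them. The MECs themselves are not unfolded. For every budget, the value does not increase, and it decreases by at most $\varepsilon/2$.

A factor of a play of the semi-unfolding consists of at most $K$ edges outside MECs, and at most $K+1$ runs that each stay in one MEC satisfying (P). Its weight is at least $-C$, where $C=(K+1)(S+1)W$. We conclude by Lemma 4, applied with $\varepsilon/2$. ∎

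## 7 Inapproximability for a fixed budget

We prove Theorem 3 by a reduction from Post's correspondence problem [20]. The controller tries to exhibit a solution, over and over again. As in Freivalds' technique [11], completing an attempt is much less likely than being punished for an error. The difficulty is that errors can be arbitrarily small and can be compensated later. We address it by forcing the scale of the play to shrink.

**Marker programs.** A *marker* has a position in $[0,1]$, initially 1. A *marker program* is a finite flow graph with controlled branching, random branching, a target, and the following instructions:

- $p:=0$ and $p:=q$;
- **pick** $p\in(q,q')$, where the controller chooses the new position of $p$;
- **pay** $w$ on $[q,q']$, which adds $(q'-q)w$ to the weight, for a constant $w\in\mathbb N^k$.

We use **pick** only when $q<q'$, and **pay** only when $q\le q'$. The next lemma is proved in Appendix C.

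**Lemma 6.** *A program with $m$ markers can be translated into a PPTA with $m+1$ clocks that has the same value for every budget.*

**The reduction.** Consider pairs $(\alpha_i,\beta_i)_{i\in I}$ of non-empty words over the digits $\{0,2\}$. It is undecidable whether $\alpha_{i_1}\cdots\alpha_{i_m}=\beta_{i_1}\cdots\beta_{i_m}$ for some non-empty sequence of indices. Add a closing index $\#$, with $\alpha_\#=\beta_\#=4$. Write $[w]$ for the integer whose digits in base 5 form the word $w$. Let $H$ be the maximal length of the words, and set
$$\Lambda=2\cdot5^H,\qquad\gamma=\frac{\zeta}{8\,(72\Lambda)^3},\qquad b=(\Lambda,\Lambda).$$

The program has eight markers $a_0,a_1,a_2,a_3,x,y,x',y'$. The interval $[a_0,a_3]$ is the *reserve*, and $R$ denotes its length. It is cut into the *parts* $P_e=[a_{e-1},a_e]$, for $e\in\{1,2,3\}$. The program sets $a_0:=0$, and then proceeds in rounds.

A round may end with a *test of $F$ keeping $P_e$*, where $F$ is a linear form in the positions. The test draws a uniform sign $\varsigma\in\{-1,1\}$, and adds to the weight the vector
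$$\big(\Lambda(R-|P_e|)+\varsigma F,\ \ \Lambda(R-|P_e|)-\varsigma F\big).$$
It then makes $P_e$ the new reserve, and starts a new round. A round runs as follows.

1. Pick $a_1\in(a_0,a_3)$, then $a_2\in(a_1,a_3)$. Roll a fair die with three faces.
2. On face 1 or face 2, draw $e\in\{1,2,3\}$ uniformly. Keeping $P_e$, test the difference between the lengths of the other two parts.
3. On face 3, pick $x\in(a_0,a_1)$, set $y:=x$, and repeat the following *step*. The controller chooses an index $i\in I\cup\{\#\}$, other than $\#$ at the first step, and picks $x',y'\in(a_0,a_1)$. Let
$$F_x=5^{|\alpha_i|}(x-a_0)-[\alpha_i](a_1-a_0)-(x'-a_0),$$
and define $F_y$ in the same way from $\beta_i$, $y$ and $y'$.
   - With probability $1-\gamma$, test $F_x$ or $F_y$, drawn uniformly, keeping $P_3$.
   - With probability $\gamma$, set $x:=x'$ and $y:=y'$ if $i\ne\#$. If $i=\#$, *exit* instead: pay $(\Lambda,\Lambda)$ on the reserve and go to the target.

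Tests need only non-negative rates. Indeed, each tested form is an integer combination of lengths of initial segments of discarded parts, and the absolute values of its coefficients sum to at most $\Lambda$. For such a segment $Q$ of a part $P$, rewrite $-|Q|$ as $|P\setminus Q|-|P|$. The term $\Lambda(R-|P_e|)$ absorbs all the resulting multiples of $-|P|$. A test is thus a sequence of **pay** instructions.

At the start of every round, we have $R>0$, and the accumulated weight is
$$\big(\Lambda(1-R)+D,\ \Lambda(1-R)-D\big),$$
where the *imbalance* $D$ is the sum of the terms $\varsigma F$ of past tests. An exit meets the budget if and only if $D=0$. Two prices thus enforce an equality, as two observers do in [10]. A play is *bankrupt* once $|D|>\Lambda R$ at the start of some round. It has then exceeded the budget for good.

**Lemma 7.** *If the instance has a solution, then $\mathsf{Val}(b)=1$.*

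*Proof.* Let $i_1,\dots,i_{n-1}$ be a solution, and let $i_n=\#$. Set $\xi_n=\upsilon_n=1/2$ and
$$\xi_{j-1}=\frac{[\alpha_{i_j}]+\xi_j}{5^{|\alpha_{i_j}|}},\qquad\upsilon_{j-1}=\frac{[\beta_{i_j}]+\upsilon_j}{5^{|\beta_{i_j}|}}.$$
These numbers lie in $(0,1)$, and $\xi_0=\upsilon_0$. In every round, the controller cuts the reserve into equal parts. It places $x$ at the relative position $\xi_0$ in $P_1$. At step $j$, it chooses $i_j$ and places $x'$ and $y'$ at the relative positions $\xi_j$ and $\upsilon_j$. All tested forms vanish, so $D$ remains 0. Each round exits with probability $\gamma^n/3$, so the play almost surely reaches the target, with weight $b$. ∎

For the converse, fix a strategy. The program always offers a legal choice, so we may assume that the strategy never gives up. We say that a play *collapses* from the start of a round if it becomes bankrupt and, from that round until bankruptcy, the die only shows face 1. This includes the case where it is already bankrupt.

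**Lemma 8.** *If $|D|\ge\kappa R$ at the start of a round, with $0<\kappa\le1$, then the play collapses from there with probability at least $(\kappa/(3\Lambda))^3$.*

*Proof.* In each round, with probability at least $\frac13\cdot\frac13\cdot\frac12=\frac1{18}$, the die shows face 1, a shortest part is kept, and the sign is such that $|D|$ does not decrease. The ratio $|D|/R$ is then multiplied by at least 3. Let $m$ be the least integer such that $3^m\kappa>\Lambda$, so that $3^m\le3\Lambda/\kappa$. A series of $m$ such rounds leads to bankruptcy. It has probability at least $18^{-m}\ge27^{-m}\ge(\kappa/(3\Lambda))^3$. ∎

**Lemma 9.** *Suppose that the instance has no solution. In every round that exits after $n$ steps, there is a step $j$ at which $\max(|F_x|,|F_y|)\ge\frac14|P_1|\,\Lambda^{-(n-j)}$.*

*Proof.* Let $i_1,\dots,i_n$ be the chosen indices, and let $U=\alpha_{i_1}\cdots\alpha_{i_n}$ and $V=\beta_{i_1}\cdots\beta_{i_n}$. Let $\xi_0=\upsilon_0$ be the initial relative position of $x$ and $y$ in $P_1$. Let $\xi_j,\upsilon_j\in(0,1)$ be the relative positions of $x',y'$ at step $j$, and let $e_j,e'_j$ be the values of $F_x/|P_1|$ and $F_y/|P_1|$ at that step. Then $\xi_{j-1}=([\alpha_{i_j}]+\xi_j+e_j)/5^{|\alpha_{i_j}|}$, which gives
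$$\xi_0=\frac{[U]+\xi_n}{5^{|U|}}+\sum_{j=1}^n\frac{e_j}{5^{|\alpha_{i_1}\cdots\alpha_{i_j}|}}.$$
The same identity holds for $\upsilon_0$, with $V$, $\upsilon_n$, $\beta$ and $e'_j$.

The words $U$ and $V$ are distinct, and each contains the digit 4 only at its end. They therefore first differ at some position $t\le\min(|U|,|V|)$. Their digits at that position differ by at least 2, so the leading fractions of the two identities differ by at least $5^{-t}$. Moreover, $|\alpha_{i_1}\cdots\alpha_{i_j}|\ge t-H(n-j)$, and likewise for $\beta$. Subtracting the identities and multiplying by $5^t$ gives
$$1\le\sum_{j=1}^n(|e_j|+|e'_j|)\,5^{H(n-j)}.$$
If $|e_j|$ and $|e'_j|$ were smaller than $\frac14\Lambda^{-(n-j)}$ for all $j$, the right-hand side would be smaller than $\frac12\sum_j2^{-(n-j)}<1$. ∎

*Proof of Theorem 3.* By Lemmas 6 and 7, it remains to show that the strategy wins with probability at most $\zeta$ when the instance has no solution.

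Let $h$ range over the histories that conform to the strategy, end at the start of a round, and are not bankrupt. We define two events, both of which require the play to extend $h$.

- $S_h$: the play exits during the round that starts at $h$.
- $B_h$: in that round, the die shows face 2 or 3 and a test takes place, and the play collapses from the start of the next round.

Every winning play belongs to some $S_h$. The events $B_h$ are pairwise disjoint, because in $B_h$ the history $h$ marks the last round before bankruptcy whose face is not 1. It is therefore enough to prove that $\Pr(S_h\mid h)\le\zeta\Pr(B_h\mid h)$.

After $h$, the strategy determines the parts. It also determines the sequence of choices made on face 3 for as long as no test is drawn. If this sequence never contains $\#$, then $\Pr(S_h\mid h)=0$. Otherwise $\#$ is chosen at some step $n$, and $\Pr(S_h\mid h)=\gamma^n/3$. Note that a test of $F$ yields a new imbalance of absolute value at least $|F|$ with probability at least $1/2$, and that the new reserve is shorter than $R$.

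Suppose first that $|P_1|<R/6$. Some part is longer than $5R/12$, so its length differs from $|P_1|$ by more than $R/4$. With probability at least $1/18$, this difference is tested on face 2 and leaves $|D|\ge R/4$. By Lemma 8,
$$\Pr(B_h\mid h)\ \ge\ \frac1{18\,(12\Lambda)^3}\ =\ \frac{96\gamma}\zeta\ \ge\ \frac{\gamma^n}{3\zeta}.$$

Suppose now that $|P_1|\ge R/6$. Lemma 9 provides a step $j$ and a form $F$ with $|F|\ge\kappa R$, where $\kappa=\Lambda^{-(n-j)}/24$. This form is tested at step $j$ and leaves $|D|\ge\kappa R$ with probability at least $\frac13\gamma^{j-1}(1-\gamma)\frac14\ge\gamma^{j-1}/24$. By Lemma 8, and since $\Lambda^{-3}\ge\gamma$,
$$\Pr(B_h\mid h)\ \ge\ \frac{\gamma^{j-1}}{24}\cdot\frac{\Lambda^{-3(n-j)}}{(72\Lambda)^3}\ \ge\ \frac{\gamma^{n-1}}{24}\cdot\frac{8\gamma}\zeta\ =\ \frac{\gamma^n}{3\zeta}.$$
In both cases the required inequality holds. ∎

## 8 Conclusion

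Cost-bounded reachability can be approximated in every PPTA with non-negative weights, by solving a single finite MDP whose granularity depends only on the precision and on the number of prices. The associated gap problem is EXPTIME-complete. From two prices on, the relaxation of the budget cannot be dispensed with.

Two questions remain open. The first is whether, with a *single* price, $\mathsf{Val}(b)$ can be approximated at every fixed budget. Corollary 1 misses only finitely many budgets for each precision, and our reduction needs both prices. The second is whether Theorem 2 holds for all signed PPTAs, including those with end components that mix positive and negative cycles.

## A Proofs of Section 2

*Proof of Lemma 1.* Let $\tau$ be a strategy of $\mathcal C_N(\mathcal A)$, and let $\eta\in(0,1)$. Along a play of $\tau$, we maintain two valuations. The first, $\tilde v$, is obtained from the delays of $\tau$ without truncating clock values, so the current corner is $\min(\tilde v,M+1)$. The second, $\nu$, lies in the current region. Both start at $\mathbf 0$. The play that we build in $\mathcal A$ has valuation $(1-\eta)\tilde v+\eta\nu$.

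When $\tau$ plays $(r',\delta,d)$, choose $d'\le M+1$ such that $\nu+d'\in r'$. In $\mathcal A$, wait for $(1-\eta)d+\eta d'$ and take $\delta$. If $g$ is the guard of $\delta$, then $\tilde v+d\models\overline g$ and $\nu+d'\models g$. A convex combination of these two valuations that gives positive mass to the second satisfies $g$, so the move is legal. Resets are linear maps, so the invariant is preserved.

The delay differs from $d$ by at most $\eta(M+1)$. For $\eta$ small enough, the weight of each edge thus changes by at most $\kappa$.

For the second claim, take a strategy $\tau$ and a finite set of its plays whose contributions sum to nearly $\mathsf{Val}_N(\varphi)$. Let $m\ge1$ bound their lengths, and apply the first claim with $\kappa/m$. The weight of each of these plays increases by at most $\kappa$, so its payoff under $\varphi'$ is at least its former payoff under $\varphi$. ∎

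## B Hardness of the gap problem (Section 5)

A *countdown game* consists of a finite set $Q$ of states, a set $T\subseteq Q\times\mathbb N_{>0}\times Q$, a state $q_0$ and an integer $c$ in binary. Play starts in $(q_0,c)$. In $(q,c')$, the first player chooses $d\le c'$ such that $(q,d,q')\in T$ for some $q'$. The second player chooses such a $q'$, and play continues from $(q',c'-d)$. The first player wins when the counter reaches 0, and loses if no move is available before that. Deciding the winner is EXPTIME-complete [17].

We build a PPTA with clocks $x,y$ and zero weights. Its locations are the states of $Q$, a location *lottery*, and a target. It starts in $q_0$ and has the following transitions.

- For each duration $d$ available in $q$, a transition from $q$ has guard $x=d\wedge y\le c$. It resets $x$ and draws uniformly a state $q'$ with $(q,d,q')\in T$.
- From each $q$, a transition with guard $x=0\wedge y=c$ resets both clocks and enters the lottery.
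- In the lottery, a transition has guard $x=1\wedge y\le c+1$. With probability $1/(9|Q|)$, it resets $x$ and stays there. Otherwise it resets both clocks and returns to $q_0$.
- From the lottery, a transition with guard $x=0\wedge y=c+1$ leads to the target.

If the first player wins, the controller enters the lottery at every attempt, and reaches the target almost surely.

Otherwise, consider one attempt. With probability at least $|Q|^{-c}$, its at most $c$ draws all agree with a winning strategy of the second player. The controller then never enters the lottery, and loses. On the other hand, the attempt reaches the target with probability at most $(9|Q|)^{-(c+1)}\le|Q|^{-c}/9$. Summing over attempts bounds the value by $1/9$.

Since weights are zero, the budget plays no role. The gap problem with threshold 1 and $\varepsilon=1/2$ thus decides the winner. ∎

## C Translation of marker programs (Section 7)

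*Proof of Lemma 6.* We use the wrapping technique of [15]. There is a clock $z$, and a clock $x_p$ for each marker $p$. Each instruction, including a branching, takes exactly one time unit. Between instructions, $z=0$ and $x_p=1-p$. This holds initially, since all markers are at position 1.

A location consists of an instruction and of the set $Y$ of markers whose clocks have been reset during the current unit. If the instruction does not move the marker $p$, and $p\notin Y$, a transition with guard $x_p=1$ resets $x_p$ and adds $p$ to $Y$. It can be taken only at date $p$ of the unit, and $x_p=1-p$ holds again at the end of the unit.

When $Y$ contains all markers, a transition with guard $z=1$ resets $z$ and starts the next instruction, with $Y=\emptyset$. Branching takes place on this last transition. A controller that misses a reset can never complete the instruction, which amounts to giving up.

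The remaining instructions are implemented as follows. A marker that is moved is added to $Y$ when its clock is reset, and this happens once.

- For $p:=0$, the clock $x_p$ is reset under the guard $z=0$.
- For $p:=q$, it is reset together with $x_q$.
- For **pick** $p\in(q,q')$, it is reset from a location where $q\in Y$ and $q'\notin Y$, under the guard $x_q>0\wedge x_{q'}<1$. This is possible exactly at the dates in $(q,q')$.
- For **pay** $w$ on $[q,q']$, the locations where $q\in Y$ and $q'\notin Y$ have rate $w$. The play spends $q'-q$ time units in them.

All other weights are zero. Apart from the order of simultaneous resets, which has no effect, the controller has the same choices as in the program, with the same weights and probabilities. ∎

Example 1 is obtained from a program with markers $p$, $q$ and $e$, where $e$ stays at 1. The program sets $p:=0$, and then repeats the following. The controller either picks $q\in(p,e)$, or sets $q:=e$ to declare the last slice. With probability $1/2$, the program pays 2 on $[p,q]$. It then sets $p:=q$, and goes to the target if the slice was the last one.
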